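\documentclass[reqno]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathsf{BA}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\EA}{{\forall\mkern-2mu\exists}}
\newcommand{\tmn}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Free}{\mathrm{Free}}
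\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{^{\mathrm{op}}}

\title{Herbrand's theorem for Boolean doctrines from a single ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abbadini and Guffanti's doctrinal Herbrand theorem, which determines the order between formulas of quantifier alternation depth at most one in the quantifier completion of a Boolean doctrine. An inequality without Herbrand witnesses is refuted by a model made of one representable functor and one ultrafilter of one fiber. The language is never extended.

We also obtain brief proofs of their two companion results: the freeness of the first layer of the completion, and the characterization of the classes of formulas that are universally valid in some model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

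Herbrand's theorem \cite{Herbrand} replaces quantifiers by finitely many substitution instances. For example, let $\mathcal T$ be a universal theory and let $\alpha,\beta$ be quantifier-free. Then
\[
  \forall y\,\alpha(y)\vdash_{\mathcal T}\forall z\,\beta(z)
  \quad\iff\quad
  \alpha(t_1(z))\land\dots\land\alpha(t_n(z))\vdash_{\mathcal T}\beta(z)
  \ \text{ for some terms }t_1,\dots,t_n.
\]
Abbadini and Guffanti \cite{AG} proved an algebraic form of this result in the language of Lawvere's doctrines \cite{Lawvere}. The quantifier-free formulas become an arbitrary Boolean doctrine $\P$, and the first-order formulas become its quantifier completion $\P^\EA$. Their theorem \cite[Thms.~4.5 and 4.7]{AG} describes, in terms of $\P$ alone, the order on the layer $\P^\EA_1\subseteq\P^\EA$ of quantifier alternation depth at most one.

The hard half of the theorem asks for a countermodel when no suitable terms exist. In \cite{AG} it is obtained from a theory of universal filters and ideals, an ultrafilter lemma for them, and a Henkin construction that enlarges the base category $\omega$ times through colimits of doctrines.

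Here we show that the countermodel can be written down at once. In the example above, if no terms work, then $\lnot\beta(z)$ and all the formulas $\alpha(t(z))$ belong to a common ultrafilter $U$ of the algebra of quantifier-free formulas in $z$. Take the terms in $z$ as elements, and let $U$ decide what is true of them. Every element satisfies $\alpha$, and the element $z$ fails $\beta$. For a general doctrine, the terms in a context $T$ form the functor $\Hom(T,-)$, and the required counterexamples are the product projections out of $T$. The full proof consists of Lemmas~\ref{l:term} and~\ref{l:sound} and Theorem~\ref{t:herbrand}. Its only external ingredient is the ultrafilter lemma for Boolean algebras.

The underlying idea is the classical one of Herbrand structures (see, e.g., \cite[Ch.~2]{Schoening}), and we claim no novelty for term models. With $T=\tmn$, they occur as the last step of the Henkin constructions in \cite[Prop.~3.24]{AG} and \cite[Sec.~3.1]{AGGodel}.\footnote{Compare also the embedding theorem \cite[Thm.~4.2]{AGQF}, which corresponds to the case where nothing is quantified and whose proof, to our recollection, uses representable functors too.} Our contribution is to observe that, with the right $T$, this last step alone proves the theorem.

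Two other routes are known. As noted in \cite[Sec.~1]{AG}, one can translate doctrines into a first-order calculus admitting empty structures and invoke the classical theorem for that calculus. We need neither the translation nor the classical theorem. Wrigley \cite{Wrigley} reaches Herbrand's theorem by constructing the existential completion of a doctrine of distributive lattices and verifying its universal property. His method covers coherent and geometric logic, which we do not treat, but it concerns a different completion. To transfer his description to $\P^\EA$, one must still show that the comparison map into $\P^\EA$ reflects the order, and this is essentially the hard half of the theorem. Our proof constructs no completion and applies to $\P^\EA$ directly.

After proving Herbrand's theorem in Section~\ref{s:herbrand}, we recover the other two principal results of \cite{AG}. In Section~\ref{s:free}, the freeness of $\P^\EA_1$ \cite[Thm.~6.1]{AG} follows by Sikorski's extension criterion. In Section~\ref{s:ultra}, the semantic characterization of universal ultrafilters \cite[Thm.~3.28]{AG}, on which Herbrand's theorem no longer depends, follows by taking one ultraproduct of term models. Appendix~\ref{s:choice} shows that Herbrand's theorem needs no choice principle.

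\section{Preliminaries}

The notions in this section are those of \cite{AGQF,AG}, in lighter notation. Categories are locally small. We leave implicit the canonical isomorphisms between finite products, including those provided by a functor that preserves them, and we write $\tmn$ for a terminal object.

\subsection{Doctrines and quantifiers}

\begin{definition}[Boolean doctrine]
Let $\C$ have finite products. A \emph{Boolean doctrine} over $\C$ is a functor $\P$ from $\C\op$ to the category $\BA$ of Boolean algebras. A \emph{Boolean doctrine morphism} $(M,\m)$ from $\P$ to $\R\colon\D\op\to\BA$ consists of a finite-product-preserving functor $M\colon\C\to\D$ and a natural transformation $\m\colon\P\to\R\circ M\op$.
\end{definition}

\begin{notation}
We write $f^*$ for $\P(f)$, and we often omit the subscripts of natural transformations. For $\varphi\in\P(X\times Y)$, $f\colon T\to X$ and $g\colon T\to Y$, we set
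\[
  \varphi(f,g)\coloneqq\langle f,g\rangle^*\varphi\in\P(T).
\]
\end{notation}

\begin{definition}[Quantifiers]
A \emph{QA-one-step Boolean doctrine} $(\R_0,\R_1)$ is a Boolean doctrine $\R_1$ together with a subfunctor $\R_0$ of Boolean subalgebras, for which there are functions $\forall_Y\colon\R_0(X\times Y)\to\R_1(X)$, for all objects $X$ and $Y$, with the following properties.
\begin{enumerate}[label=(Q\arabic*)]
  \item\label{Q1} $a\leq\forall_Y\beta\iff\pr_X^*a\leq\beta$, for all $a\in\R_1(X)$ and $\beta\in\R_0(X\times Y)$.
  \item\label{Q2} $f^*\forall_Y\beta=\forall_Y(f\times\id_Y)^*\beta$, for all $f\colon X'\to X$ and $\beta\in\R_0(X\times Y)$.
  \item\label{Q3} Each Boolean algebra $\R_1(X)$ is generated by its elements of the form $\forall_Y\beta$.
\end{enumerate}
A \emph{morphism} $(M,\m_0,\m_1)\colon(\R_0,\R_1)\to(\R_0',\R_1')$ is a Boolean doctrine morphism $(M,\m_1)\colon\R_1\to\R_1'$ that restricts to $(M,\m_0)\colon\R_0\to\R_0'$ and satisfies $\m_1(\forall_Y\beta)=\forall_{M(Y)}\m_0(\beta)$.

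The case $\R_0=\R_1$ gives \emph{first-order Boolean doctrines} and their morphisms. In this case we put $\exists_Y\coloneqq\lnot\forall_Y\lnot$.
\end{definition}

Condition \ref{Q1} determines $\forall_Y$ and gives $\forall_\tmn\beta=\beta$. In particular, \ref{Q3} is automatic when $\R_0=\R_1$.

\subsection{Models and the quantifier completion}

The contravariant power set functor $\mathscr P\colon\Set\op\to\BA$ is a first-order Boolean doctrine, with $\forall_YA=\{x\mid(x,y)\in A\text{ for all }y\in Y\}$.

\begin{definition}[Propositional model]
Boolean doctrine morphisms $(M,\m)\colon\P\to\mathscr P$ are called \emph{propositional models} of $\P$. An element $\varphi\in\P(X)$ is \emph{universally valid} in $(M,\m)$ if $\m_X(\varphi)=M(X)$.
\end{definition}

\begin{definition}[Quantifier completion]\label{d:completion}
Let $\P^\EA$ be a first-order Boolean doctrine over $\C$. A Boolean doctrine morphism $(\id_\C,\ii)\colon\P\to\P^\EA$ is a \emph{quantifier completion} if, whenever $\R$ is first-order and $(M,\m)\colon\P\to\R$ is a Boolean doctrine morphism, exactly one first-order morphism $(M,\n)\colon\P^\EA\to\R$ satisfies $\n\circ\ii=\m$.
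\end{definition}

A quantifier completion exists when $\C$ is small \cite[Thm.~5.4]{AGQF}. As in \cite{AG}, it is part of the data of the main theorem, and we use nothing about it beyond Definition~\ref{d:completion}.

\subsection{Two facts on Boolean algebras}

Both facts can be found in \cite[\S2 and \S5]{Koppelberg}.

\emph{The ultrafilter lemma.} If no finite subset of a subset $E$ of a Boolean algebra has meet $\bot$, then $E$ is contained in an ultrafilter.

\emph{Sikorski's criterion} (used only in Section~\ref{s:free}). Let $(a_e)_{e\in E}$ generate a Boolean algebra $A$, and let $(b_e)_{e\in E}$ be a family in a Boolean algebra $B$. Suppose that, for all finite $E',E''\subseteq E$,
\[
  \bigwedge_{e\in E'}a_e\leq\bigvee_{e\in E''}a_e
  \quad\Longrightarrow\quad
  \bigwedge_{e\in E'}b_e\leq\bigvee_{e\in E''}b_e.
\]
Then a unique homomorphism $A\to B$ sends each $a_e$ to $b_e$. (By disjunctive normal form, every Boolean term vanishing at $(a_e)$ vanishes at $(b_e)$.)

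\section{Herbrand's theorem via term models}\label{s:herbrand}

Throughout this section, $\P$ is a Boolean doctrine over $\C$.

\subsection{The term model of an ultrafilter}

\begin{lemma}[Term model]\label{l:term}
Let $T\in\C$ and let $U$ be an ultrafilter of $\P(T)$. Then
\[
  M\coloneqq\Hom(T,-),\qquad
  \m_X(\varphi)\coloneqq\{f\colon T\to X\mid f^*\varphi\in U\}
\]
define a propositional model of $\P$, which we call the \emph{term model of $U$}.
\end{lemma}

\begin{proof}
Representable functors preserve products. The map $\m_X$ is a Boolean homomorphism because each $f^*$ is one and $U$ is an ultrafilter. It is natural in $X$ because, for $u\colon X\to X'$ and $\varphi\in\P(X')$,
\[
  f\in\m_X(u^*\varphi)\iff(u\circ f)^*\varphi\in U\iff M(u)(f)\in\m_{X'}(\varphi).\qedhere
\]
\end{proof}

\begin{remark}
In syntactic terms, $T$ is a finite list of variables, the elements of the model are the terms in those variables, and $U$ is a complete quantifier-free type. The sets $M(X)$ are allowed to be empty.
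\end{remark}

\subsection{Witnessed sequents}

\begin{definition}[Witnessed sequent]\label{d:sequent}
A \emph{sequent} of $\P$ at $S\in\C$ is a pair of finite, possibly empty, families
\[
  (\alpha_i\in\P(S\times Y_i))_{i=1,\dots,p},\qquad
  (\beta_j\in\P(S\times Z_j))_{j=1,\dots,q}.
\]
Put $T\coloneqq S\times Z_1\times\dots\times Z_q$, with projections $s\colon T\to S$ and $z_j\colon T\to Z_j$. The sequent is \emph{witnessed} if there are finite, possibly empty, sets $G_i\subseteq\Hom(T,Y_i)$ such that, in $\P(T)$,
\begin{equation}\label{eq:witness}
  \bigwedge_{i=1}^p\bigwedge_{g\in G_i}\alpha_i(s,g)\leq\bigvee_{j=1}^q\beta_j(s,z_j).
\end{equation}
\end{definition}

\begin{remark}\label{r:preserve}
A Boolean doctrine morphism $(M,\m)$ sends witnessed sequents to witnessed sequents. To see this, apply $\m_T$ to \eqref{eq:witness}, and use that $M$ preserves the product $T$ and that $\m(\varphi(f,g))=(\m\varphi)(Mf,Mg)$.
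\end{remark}

The next lemma is the easy half of the theorem: one instantiates on the left and then generalizes on the right (compare \cite[Lemmas~4.2--4.4]{AG}).

\begin{lemma}[Soundness]\label{l:sound}
Let $(\R_0,\R_1)$ be a QA-one-step Boolean doctrine. For every witnessed sequent $(\alpha_i)_i,(\beta_j)_j$ of $\R_0$ at $S$, we have $\bigwedge_i\forall_{Y_i}\alpha_i\leq\bigvee_j\forall_{Z_j}\beta_j$ in $\R_1(S)$.
\end{lemma}

\begin{proof}
Let $a\coloneqq\bigwedge_i\forall_{Y_i}\alpha_i$. By \ref{Q1}, $\pr_S^*a\leq\alpha_i$. Reindexing along $\langle s,g\rangle$ gives $s^*a\leq\alpha_i(s,g)$ for every $g\colon T\to Y_i$. In view of \eqref{eq:witness}, it suffices to prove that, for an arbitrary $a\in\R_1(S)$,
\begin{equation}\label{eq:generalize}
  s^*a\leq\bigvee_{j=1}^q\beta_j(s,z_j)
  \quad\Longrightarrow\quad
  a\leq\bigvee_{j=1}^q\forall_{Z_j}\beta_j.
\end{equation}
We use induction on $q$. For $q=0$, $s$ is the identity and there is nothing to prove. For $q>0$, write $T=T'\times Z_q$, let $s'$ and $z_j'$ ($j<q$) be the projections of $T'$, and put $b\coloneqq\bigvee_{j<q}\beta_j(s',z_j')$. The premise of \eqref{eq:generalize} says that
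\[
  \pr_{T'}^*\bigl((s')^*a\land\lnot b\bigr)\leq(s'\times\id_{Z_q})^*\beta_q.
\]
By \ref{Q1} and \ref{Q2}, we get $(s')^*a\land\lnot b\leq(s')^*\forall_{Z_q}\beta_q$, that is, $(s')^*(a\land\lnot\forall_{Z_q}\beta_q)\leq b$. The inductive hypothesis now yields $a\land\lnot\forall_{Z_q}\beta_q\leq\bigvee_{j<q}\forall_{Z_j}\beta_j$, as required.
\end{proof}

\subsection{The theorem}

\begin{theorem}[Doctrinal Herbrand theorem]\label{t:herbrand}
Let $(\id_\C,\ii)\colon\P\to\P^\EA$ be a quantifier completion, and let $(\alpha_i)_i,(\beta_j)_j$ be a sequent of $\P$ at $S$, with notation as in Definition~\ref{d:sequent}. These two conditions are equivalent.
\begin{enumerate}
  \item\label{i:inequality} $\bigwedge_{i=1}^p\forall_{Y_i}\ii(\alpha_i)\leq\bigvee_{j=1}^q\forall_{Z_j}\ii(\beta_j)$ in $\P^\EA(S)$.
  \item\label{i:witnessed} The sequent is witnessed.
\end{enumerate}
\end{theorem}

\begin{proof}
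\eqref{i:witnessed} $\Rightarrow$ \eqref{i:inequality}. Apply Remark~\ref{r:preserve} to $(\id_\C,\ii)$, and then Lemma~\ref{l:sound} with $\R_0=\R_1=\P^\EA$.

\eqref{i:inequality} $\Rightarrow$ \eqref{i:witnessed}. Suppose that the sequent is not witnessed. Then no finite subset of
\[
  \{\alpha_i(s,g)\mid 1\leq i\leq p,\ g\colon T\to Y_i\}\cup\{\lnot\beta_j(s,z_j)\mid 1\leq j\leq q\}
\]
has meet $\bot$, so this set is contained in an ultrafilter $U$ of $\P(T)$. Let $(M,\m)$ be the term model of $U$, and let $(M,\n)\colon\P^\EA\to\mathscr P$ be the first-order morphism with $\n\circ\ii=\m$. For every $Y\in\C$ and $\varphi\in\P(S\times Y)$ we have $\n_S(\forall_Y\ii(\varphi))=\forall_{M(Y)}\m(\varphi)$. Hence the element $s\in M(S)$ satisfies
\[
  s\in\n_S(\forall_Y\ii(\varphi))\iff\varphi(s,g)\in U\text{ for all }g\colon T\to Y.
\]
The condition on the right holds for each $\alpha_i$. It fails for each $\beta_j$, as $g=z_j$ shows. Thus the Boolean homomorphism $\n_S$ sends the left side of \eqref{i:inequality} to a set containing $s$, and the right side to a set not containing $s$. So \eqref{i:inequality} fails.
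\end{proof}

For small $\C$, this is \cite[Thm.~4.5]{AG}, where the members of the sets $G_i$ are arranged in a single list. The form with both quantifiers, \cite[Thm.~4.7]{AG}, follows by the same rearrangement as in that paper.

\begin{corollary}[Herbrand's theorem with both quantifiers]\label{c:both}
Let $(\id_\C,\ii)\colon\P\to\P^\EA$ be a quantifier completion. Consider finite families of elements $\alpha_i\in\P(S\times Y_i)$, $\gamma_h\in\P(S\times W_h)$, $\beta_j\in\P(S\times Z_j)$ and $\delta_k\in\P(S\times V_k)$. Put $T\coloneqq S\times\prod_jZ_j\times\prod_hW_h$, with projections $s$, $z_j$ and $w_h$. These two conditions are equivalent.
\begin{enumerate}
  \item In $\P^\EA(S)$,
  \[
    \bigwedge_i\forall_{Y_i}\ii(\alpha_i)\land\bigwedge_h\exists_{W_h}\ii(\gamma_h)
    \leq
    \bigvee_j\forall_{Z_j}\ii(\beta_j)\lor\bigvee_k\exists_{V_k}\ii(\delta_k).
  \]
  \item There are finite sets $G_i\subseteq\Hom(T,Y_i)$ and $G_k'\subseteq\Hom(T,V_k)$ such that, in $\P(T)$,
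  \[
    \bigwedge_i\bigwedge_{g\in G_i}\alpha_i(s,g)\land\bigwedge_h\gamma_h(s,w_h)
    \leq
    \bigvee_j\beta_j(s,z_j)\lor\bigvee_k\bigvee_{g\in G_k'}\delta_k(s,g).
  \]
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the sequent whose first family consists of the $\alpha_i$ and the $\lnot\delta_k$, and whose second family consists of the $\beta_j$ and the $\lnot\gamma_h$. In both inequalities, move the terms involving $\gamma_h$ or $\delta_k$ to the opposite side by complementation. Since $\lnot\exists=\forall\lnot$, the results are the two conditions of Theorem~\ref{t:herbrand} for this sequent.
\end{proof}

\begin{remark}
A Henkin construction supplies a counterexample to every false universal formula, including those that mention earlier counterexamples, and this is why it is iterated. To refute one sequent, only $q$ counterexamples are needed, and $z_1,\dots,z_q$ are already at hand. The first-order formulas need no separate attention either, since Definition~\ref{d:completion} interprets them in every propositional model.
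\end{remark}

\section{Freeness of the first layer}\label{s:free}

Let $\C$ be small and let $(\id_\C,\ii)\colon\P\to\P^\EA$ be a quantifier completion. Theorem~\ref{t:herbrand}, with $p=q=1$ and $Y_1=Z_1=\tmn$, shows that $\ii$ reflects the order. We therefore treat $\ii$ as an inclusion.

\begin{notation}
Let $\P_1^\EA(S)$ be the Boolean subalgebra of $\P^\EA(S)$ generated by the elements $\forall_Y\alpha$ with $Y\in\C$ and $\alpha\in\P(S\times Y)$.
\end{notation}

By \ref{Q2}, these subalgebras form a subfunctor of $\P^\EA$. It contains $\P$, as $Y=\tmn$ shows. So $(\P,\P_1^\EA)$ is a QA-one-step Boolean doctrine, with the quantifiers of $\P^\EA$.

\begin{theorem}[Universal property of the first layer]\label{t:free}
Let $(\R_0,\R_1)$ be a QA-one-step Boolean doctrine. Every Boolean doctrine morphism $(M,\m)\colon\P\to\R_0$ extends uniquely to a morphism $(M,\m,\m_1)\colon(\P,\P_1^\EA)\to(\R_0,\R_1)$.
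\end{theorem}

\begin{proof}
On the generators of $\P_1^\EA(S)$ we are forced to set
\begin{equation}\label{eq:forced}
  \m_1(\forall_Y\alpha)\coloneqq\forall_{M(Y)}\m(\alpha),
\end{equation}
which proves uniqueness. If a finite meet of generators is below a finite join of generators, the corresponding sequent is witnessed, by Theorem~\ref{t:herbrand}. By Remark~\ref{r:preserve} and Lemma~\ref{l:sound}, the values prescribed by \eqref{eq:forced} satisfy the same inequality. So, by Sikorski's criterion, \eqref{eq:forced} defines a homomorphism $\P_1^\EA(S)\to\R_1(M(S))$. Taking $Y=\tmn$ shows that it extends $\m_S$. Naturality can be checked on generators: for $f\colon S'\to S$, \ref{Q2} and the naturality of $\m$ give
\[
  \m_1(f^*\forall_Y\alpha)
  =\forall_{M(Y)}\m\bigl((f\times\id_Y)^*\alpha\bigr)
  =\forall_{M(Y)}(Mf\times\id_{M(Y)})^*\m(\alpha)
  =(Mf)^*\m_1(\forall_Y\alpha).\qedhere
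\]
\end{proof}

In \cite[Sec.~5]{AG}, the Boolean algebra $\Free_1^\P(S)$ is defined by a presentation. It has a generator $[Y,\alpha]$ for each $Y\in\C$ and $\alpha\in\P(S\times Y)$, and a relation $\bigwedge_i[Y_i,\alpha_i]\leq\bigvee_j[Z_j,\beta_j]$ for each witnessed sequent at $S$. Reindexing, the embedding of $\P$ and the quantifiers are prescribed, respectively, by
\begin{equation}\label{eq:structure}
  f^*[Y,\alpha]=[Y,(f\times\id_Y)^*\alpha],\qquad
  \alpha\mapsto[\tmn,\alpha],\qquad
  \forall_Y\alpha=[Y,\alpha].
\end{equation}

\begin{corollary}[Generators and relations]
The rules \eqref{eq:structure} make $(\P,\Free_1^\P)$ a QA-one-step Boolean doctrine isomorphic to $(\P,\P_1^\EA)$.
\end{corollary}

\begin{proof}
By the implication \eqref{i:witnessed} $\Rightarrow$ \eqref{i:inequality} of Theorem~\ref{t:herbrand}, $[Y,\alpha]\mapsto\forall_Y\alpha$ defines a homomorphism $\Free_1^\P(S)\to\P_1^\EA(S)$. By the converse implication and Sikorski's criterion, $\forall_Y\alpha\mapsto[Y,\alpha]$ defines its inverse. Transporting the structure of $(\P,\P_1^\EA)$ along these isomorphisms gives exactly \eqref{eq:structure}.
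\end{proof}

\section{Universally valid formulas via an ultraproduct}\label{s:ultra}

A term model refutes finitely many prescribed formulas. To refute infinitely many at once, we use the ultraproduct construction of \L o\'s \cite{Los}, in the colimit form that is customary when factors may be empty. Of the results proved above, this section uses only Lemma~\ref{l:term}.

\begin{definition}[Universal ultrafilter, {\cite[Def.~3.3]{AG}}]
A family $(F_X\subseteq\P(X))_{X\in\C}$ is a \emph{universal ultrafilter} if:
\begin{enumerate}[label=(U\arabic*)]
  \item\label{U1} $f^*[F_Y]\subseteq F_X$ for every $f\colon X\to Y$;
  \item\label{U2} each $F_X$ is a filter, possibly improper;
  \item\label{U3} $\alpha_1\in\P(X_1)\setminus F_{X_1}$ and $\alpha_2\in\P(X_2)\setminus F_{X_2}$ imply $\pr_1^*\alpha_1\lor\pr_2^*\alpha_2\notin F_{X_1\times X_2}$;
  \item\label{U4} $\bot\notin F_\tmn$.
\end{enumerate}
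\end{definition}

\begin{theorem}[Semantic characterization of universal ultrafilters]
Let $\P$ be a Boolean doctrine over a small category $\C$. For a family $F=(F_X\subseteq\P(X))_{X\in\C}$, these two conditions are equivalent.
\begin{enumerate}
  \item\label{i:model} For some propositional model of $\P$, each $F_X$ is the set of universally valid elements of $\P(X)$.
  \item\label{i:ultra} $F$ is a universal ultrafilter.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{i:model} $\Rightarrow$ \eqref{i:ultra}. Let $(M,\m)$ be the model. Conditions \ref{U1} and \ref{U2} hold because $\m$ is natural and its components are homomorphisms. If $x_1\notin\m(\alpha_1)$ and $x_2\notin\m(\alpha_2)$, then $(x_1,x_2)\notin\m(\pr_1^*\alpha_1\lor\pr_2^*\alpha_2)$, which gives \ref{U3}. Condition \ref{U4} holds because $M(\tmn)$ is a singleton.

\eqref{i:ultra} $\Rightarrow$ \eqref{i:model}. Let $I\coloneqq\{(T,\beta)\mid T\in\C,\ \beta\in\P(T)\setminus F_T\}$. For each $k=(T,\beta)\in I$, use \ref{U2} to choose an ultrafilter $U_k\supseteq F_T\cup\{\lnot\beta\}$ of $\P(T)$, and let $(M^k,\m^k)$ be its term model. By \ref{U1}, every member of $F$ is universally valid in every $(M^k,\m^k)$.

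For $(X,\alpha)\in I$, put $J_{X,\alpha}\coloneqq\{k\in I\mid\m_X^k(\alpha)\neq M^k(X)\}$. These sets have the finite intersection property. Indeed, given $(X_1,\alpha_1),\dots,(X_r,\alpha_r)\in I$ with $r\geq0$, the pair $k\coloneqq(\prod_lX_l,\bigvee_l\pr_l^*\alpha_l)$ belongs to $I$, by \ref{U4} and repeated use of \ref{U3}. For each $l$ we have $\pr_l^*\alpha_l\notin U_k$, so $\pr_l\notin\m^k(\alpha_l)$ and $k\in J_{X_l,\alpha_l}$.

Let $\mathcal W$ be an ultrafilter on the set $I$ containing every $J_{X,\alpha}$, and define
\[
  M\coloneqq\varinjlim_{J\in\mathcal W}\ \prod_{k\in J}M^k,
\]
with restrictions as transition maps. An element of $M(X)$ is thus the class $[x]$ of a family $(x_k\in M^k(X))_{k\in J}$ with $J\in\mathcal W$, two families being identified when they agree on a member of $\mathcal W$. The functor $M$ preserves finite products, because directed colimits of sets commute with them. Put
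\[
  [x]\in\m_X(\alpha)\iff\{k\in J\mid x_k\in\m_X^k(\alpha)\}\in\mathcal W.
\]
Since $\mathcal W$ is an ultrafilter, $\m_X$ is well defined and is a Boolean homomorphism. Naturality is inherited from the $\m^k$. So $(M,\m)$ is a propositional model.

If $\alpha\in F_X$, the set on the right is always $J$, so $\alpha$ is universally valid. If $\alpha\notin F_X$, choose $x_k\in M^k(X)\setminus\m_X^k(\alpha)$ for each $k\in J_{X,\alpha}$. Then $[x]\notin\m_X(\alpha)$.
\end{proof}

\appendix

\section{Herbrand's theorem without choice}\label{s:choice}

The only use of a choice principle in Sections~\ref{s:herbrand} and~\ref{s:free} is the selection of $U$ in Theorem~\ref{t:herbrand}. It can be avoided by giving the term model Boolean truth values, an idea that Coquand \cite{Coquand} used for the classical theorem. We need the fact that every Boolean algebra embeds, as a Boolean algebra, in a complete one, namely its completion by cuts \cite{MacNeille}. That construction involves no choice.

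\begin{proof}[Second proof of \eqref{i:inequality} $\Rightarrow$ \eqref{i:witnessed} in Theorem~\ref{t:herbrand}]
Let $H$ be the filter of $\P(T)$, possibly improper, generated by all the elements $\alpha_i(s,g)$. Embedding $\P(T)/H$ in a complete Boolean algebra $B$ gives a homomorphism $h\colon\P(T)\to B$ with $h^{-1}[\{\top\}]=H$.

The functor $X\mapsto B^X$ is a first-order Boolean doctrine over $\Set$, with $(\forall_Y\psi)(x)=\bigwedge_{y\in Y}\psi(x,y)$. As in Lemma~\ref{l:term}, $M\coloneqq\Hom(T,-)$ and $\m_X(\varphi)(f)\coloneqq h(f^*\varphi)$ define a Boolean doctrine morphism from $\P$ to this doctrine. Extend it to $\P^\EA$, apply the extension to \eqref{i:inequality}, and evaluate at $s\in M(S)$. This gives
\[
  \top=\bigwedge_i\bigwedge_{g\colon T\to Y_i}h(\alpha_i(s,g))
  \leq\bigvee_j\bigwedge_{g\colon T\to Z_j}h(\beta_j(s,g))
  \leq h\Bigl(\bigvee_j\beta_j(s,z_j)\Bigr).
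\]
Hence $\bigvee_j\beta_j(s,z_j)\in H$, which says that the sequent is witnessed.
\end{proof}

\end{document}
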